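\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath, amssymb, amsthm, amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the mean square formula for the error term for an extended Selberg class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tong's mean square formula of 1956 for the ternary divisor problem was extended by Cao, Tanigawa and Zhai to a class of Dirichlet series with a functional equation. We give a short proof of their theorem, with the same error term and without their pointwise condition on the coefficients. The proof uses Stirling's formula, Plancherel's theorem, and the fact that the mean of a square is the square of the mean plus the variance. It needs no Tong-type identity, no generalized Bessel functions and no stationary phase.
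\end{abstract}

\tableofcontents

\section{Introduction and main results}

Let $a(n)$ be an arithmetic function whose Dirichlet series has a functional equation. The error term in the asymptotic formula for $\sum_{n\le y}a(n)$ oscillates, and its mean square is the basic measure of its size. In degree two the mean square can be evaluated from Vorono\"{\i}'s formula, as Cram\'er \cite{Cr} did for the divisor function. From degree three on, the remainder in the truncated Vorono\"{\i} formula \cite{FI} is too large for this purpose.

Tong \cite{To} overcame this difficulty for the Piltz function $d_3(n)$. Cao, Tanigawa and Zhai \cite{CTZ} carried his method over to an extended Selberg class, where de Roton \cite{Ro} had obtained upper bounds; see Zhai \cite{Z} for a recent survey. Lester \cite{Le} found a shorter route to Tong's asymptotic formula, which leads to a weaker error term.

In this paper we prove the mean square theorem of \cite{CTZ}, with its full error term, by a short and direct argument.

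\subsection{The Selberg class}

We consider Dirichlet series $\cL(s)=\sum_{n\ge1}a(n)n^{-s}$ with real coefficients, not all zero, that have the following properties.

\medskip
\noindent I. {\bf Coefficients}: $\sum_{n\le y}a(n)^2\ll y^{1+\eps}$ for every $\eps>0$.\\[1ex]
II. {\bf Continuation}: for some integer $m\ge0$, the function $(s-1)^m\cL(s)$ is entire and of finite order.\\[1ex]
III. {\bf Functional equation}: $\cL(s)=\chi(s)\cL(1-s)$, where
\[
\chi(s)=\omega Q^{1-2s}\prod_{j=1}^L\frac{\Gamma(\alpha_j(1-s)+\bar\beta_j)}{\Gamma(\alpha_js+\beta_j)},
\]
with $|\omega|=1$, $Q>0$, $\alpha_j>0$, $\Re\beta_j\ge0$ and $\sum_j\beta_j$ real.
\medskip

We call this class $\cS^*$. The class $\cS^\theta_{real}$ of \cite{CTZ} consists of those members of $\cS^*$ for which $a(n)\ll n^{\theta+\eps}$. Put
\[
d=2\sum_j\alpha_j,\qquad q=\Bigl(Q^2\prod_j\alpha_j^{2\alpha_j}\Bigr)^{1/d}.
\]
The number $d$ is the degree of $\cL$. The error term is
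\[
E(y)=\sideset{}{'}\sum_{n\le y}a(n)-\Res_{s=1}\frac{\cL(s)y^s}{s}-\cL(0),
\]
where the prime means that a term with $n=y$ is halved.

\subsection{Statements of main results}

\begin{thm}\label{main}
Let $\cL\in\cS^*$ have degree $d\ge2$. Suppose that $1/2\le\sigma^*<(d+1)/(2d)$ and that
\begin{equation}\label{hyp}
\int_0^T|\cL(\sigma^*+it)|^2\dd t\ll T^{1+\eps}\qquad(T\ge1)
\end{equation}
for every $\eps>0$. Then
\[
\int_1^TE^2(y)\dd y=C_dT^{2-1/d}+O\Bigl(T^{2-\frac{3-4\sigma^*}{2d(1-\sigma^*)-1}+\eps}\Bigr),
\]
where
\[
C_d=\frac{q}{(2d-1)\pi}\sum_{n=1}^\infty\frac{a(n)^2}{n^{1+1/d}}>0.
\]
\end{thm}

\begin{cor}\label{cor}
Every $\cL\in\cS^*$ of degree $2$ satisfies
\[
\int_1^TE^2(y)\dd y=C_2T^{3/2}+O(T^{1+\eps}).
\]
\end{cor}

\begin{rem}
These are Theorem 1 and Corollary 1 of \cite{CTZ}. There it is also assumed that $d$ is an integer and that $a(n)\ll n^{\theta+\eps}$ with $\theta\le 1/2-1/(2d)$. We need neither assumption. In \cite{Z} the theorem is quoted for $d\ge5/3$. This adds no cases, since the extended Selberg class has no element of degree $1<d<2$ by Kaczorowski and Perelli \cite{KP}.
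\end{rem}

\subsection{A remark on the method}

Let $f$ be the error term, normalized to have mean square of order $1$. The natural plan is to write $f$ as a short Vorono\"{\i} sum plus a remainder. Plancherel's theorem shows that the remainder has small mean square, say $\Delta$. But Cauchy's inequality bounds the cross term only by $\Delta^{1/2}$, so half of the saving is lost. For example, \cite[Proposition 2.1]{Le} gives in this way the exponent $13/8$ for $d_3(n)$, where Tong has $14/9$. In \cite{To,CTZ} the loss is avoided by writing the remainder as a sum of oscillatory integrals and estimating the cross term directly. That takes up Sections 3, 4, 6, 7 and most of Section 8 of \cite{CTZ}.

We never form this cross term. If $\cA$ is a local average with a non-negative weight, then
\[
\cA(f^2)=(\cA f)^2+\text{variance}.
\]
The variance is \emph{quadratic} in the increments of $f$, so Plancherel's theorem bounds it by $\Delta$ itself. The function $\cA f$ is essentially an absolutely convergent Vorono\"{\i} series, which can be squared term by term. Finally, since $f^2\ge0$, we can pass from $\cA(f^2)$ to $f^2$ by moving the endpoints of integration slightly.

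The separate tools are known. Parseval's formula is applied to divisor problems in \cite[\S12.5]{Ti}, and its use for multiplicative increments goes back to Selberg \cite{Se}. The closest earlier work is that of Lester \cite{Le}, who controls the high frequencies of $E(y)$ by Plancherel's theorem on the same line as we do. Tong also averages $E(y)$, but over much shorter intervals. A smoothed Vorono\"{\i} formula similar to our Lemma \ref{voronoi} is proved by stationary phase in Soundararajan \cite[Proposition 4]{So}. Our contribution is to combine these tools through the variance identity and positivity.

\subsection{Organization of this paper}

Section 2 fixes the notation and contains two standard lemmas. Section 3 treats $\cA f$, and Section 4 bounds the variance. Theorem \ref{main} and Corollary \ref{cor} are proved in Section 5, and Section 6 has some examples. Implied constants may depend on $\cL$, $\sigma^*$, the fixed weight $K$ below and the small number $\eps>0$, which may change from line to line.

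\section{Some preliminary lemmas}

By I and Cauchy's inequality,
\begin{equation}\label{conv}
\sum_n a(n)^2n^{-1-\eps}<\infty,\qquad \sum_n|a(n)|n^{-1-\eps}<\infty .
\end{equation}
By II, III and the Phragm\'en--Lindel\"of principle, $\cL(s)$ grows at most polynomially in vertical strips. Note also that $\chi(s)$ is holomorphic for $\Re s<1$. Put
\[
\kappa=d+1-2d\sigma^*\in(0,1],\qquad h=\frac dq,\qquad c_0=\sqrt{\frac{2}{\pi h}},
\]
\[
b_n=a(n)n^{-\frac{d+1}{2d}},\qquad \lambda_n=hn^{1/d}.
\]
We normalize the error term by setting, for $x>0$,
\[
f(x)=x^{-\frac{d-1}2}E(x^d),\qquad f_0(x)=f(x)+\cL(0)x^{-\frac{d-1}2}.
\]
In Sections 2--4 the variables $s$ and $z=\xi+it$ are related by
\[
s=\frac{d-1}{2d}-\frac zd,\qquad\text{and we put}\qquad F(z)=\frac{\cL(s)}{sd}.
\]
The two lines that we use are $\xi=-\kappa/2$, on which $\Re s=1-\sigma^*$, and $\xi=d/2$, on which $\Re s=-1/(2d)$.

We use Plancherel's theorem in the following form. The map $\Phi\mapsto\varphi$ given by $\varphi(x)=\frac1{2\pi i}\int_{(\xi)}\Phi(z)x^{-z}\dd z$ extends to all $\Phi$ that are square integrable on the line $\Re z=\xi$, and
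\begin{equation}\label{planch}
\int_0^\infty|\varphi(x)|^2x^{2\xi}\frac{\dd x}x=\frac1{2\pi}\int_{-\infty}^\infty|\Phi(\xi+it)|^2\dd t.
\end{equation}

\begin{lem}\label{stirling}
There is a real constant $\phi$ such that, with
\[
G(z)=c_0h^{-z}\,\Gamma(z)\cos\Bigl(\frac{\pi z}2+\phi\Bigr),
\]
we have for fixed $\xi$ and $|t|\to\infty$
\[
\frac{\chi(s)}{sd}=G(z)\Bigl(1+O\Bigl(\frac1{|t|}\Bigr)\Bigr),\qquad G(z)\ll|t|^{\xi-1/2}.
\]
\end{lem}

\begin{proof}
Let $\tau=\Im s=-t/d\to+\infty$. Since $\sum\beta_j$ is real, Stirling's formula gives
\begin{align*}
\chi(s)&=\omega_1\,(q\tau)^{d(1/2-s)}e^{i\tau d}\,(1+O(1/\tau)),\\
\Gamma(z)e^{i\pi z/2}&=\sqrt{2\pi}\,e^{i\pi/4}(\tau d)^{z-1/2}e^{i\tau d}\,(1+O(1/\tau)),
\end{align*}
where $\omega_1$ is a constant of modulus $1$, while $\Gamma(z)e^{-i\pi z/2}$ is exponentially small. Now $d(1/2-s)=z+1/2$, $q\tau=\tau d/h$ and $s=i\tau(1+O(1/\tau))$. The assertion follows with $e^{i\phi}=\omega_1e^{-3\pi i/4}$. For $\tau\to-\infty$ take complex conjugates: $\chi(s)=\cL(s)/\cL(1-s)$ and $G(z)$ are both real on the real axis.
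\end{proof}

Fix a smooth even function $K\ge0$, supported in $[-1,1]$, with $\int K=1$. Its Fourier transform
\[
W(\rho)=\int K(u)e^{i\rho u}\dd u
\]
is a real even Schwartz function with $W(0)=1$. For a parameter $U\ge2$ write $v=1+u/U$, and define
\[
\cA\varphi(x)=\int\varphi(vx)K(u)\dd u,\qquad k(z)=\int v^{-z}K(u)\dd u .
\]
Thus $\cA$ multiplies $x^{-z}$ by $k(z)$. The function $k$ is entire, and repeated integration by parts shows that in any fixed vertical strip
\begin{equation}\label{kdecay}
k(z)\ll_B(1+|t|/U)^{-B}\qquad\text{for every }B\ge0 .
\end{equation}

\begin{lem}\label{mellin}
For $x>0$ we have
\begin{align*}
\cA f_0(x)&=\frac1{2\pi i}\int_{(-\kappa/2)}F(z)k(z)x^{-z}\dd z,\\
\cA f(x)&=\frac1{2\pi i}\int_{(d/2)}F(z)k(z)x^{-z}\dd z.
\end{align*}
\end{lem}

\begin{proof}
Let $f_1(x)=x^{-(d-1)/2}\sum_{n\le x^d}a(n)$. Termwise integration shows that $\int_0^\infty f_1(x)x^{z-1}\dd x=F(z)$ when $\Re s>1$. Hence the continuous function $\cA f_1$ has Mellin transform $F(z)k(z)$. Apply Mellin inversion on the line $\Re s=2$, and move the line as \eqref{kdecay} permits. On the way to $\xi=-\kappa/2$ we cross $s=1$, and on the way to $\xi=d/2$ we also cross $s=0$. Since $\cA$ multiplies $x^{-z}$ by $k(z)$, the residues at these points contribute $\cA(f_1-f_0)$ and $\cA(f_0-f)$ respectively.
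\end{proof}

\section{A smoothed Vorono\"{\i} formula for the error term}

\begin{lem}\label{voronoi}
We have $\cA f=g+r$, where
\[
g(x)=c_0\sum_{n=1}^\infty b_nW\Bigl(\frac{\lambda_nx}U\Bigr)\cos(\lambda_nx+\phi)
\]
and
\[
\int_0^\infty r(x)^2x^{d}\frac{\dd x}x\ll U^{d-2}\log U .
\]
\end{lem}

\begin{proof}
On the line $\xi=d/2$ the series $\cL(1-s)=\sum b_nn^{-z/d}$ converges absolutely. So the functional equation and Lemma \ref{stirling} give, on the whole of this line,
\[
F(z)=G(z)\sum_nb_nn^{-z/d}+R(z),\qquad R(z)\ll(1+|t|)^{(d-3)/2}.
\]
Insert this in Lemma \ref{mellin}, and let $r$ be the contribution of $R$. By \eqref{planch} and \eqref{kdecay},
\[
\int_0^\infty|r(x)|^2x^{d}\frac{\dd x}x\ll\int_0^\infty(1+t)^{d-3}(1+t/U)^{-d}\dd t\ll U^{d-2}\log U.
\]

To evaluate the other part, start from the Cahen--Mellin formula
\[
e^{-w}=\frac1{2\pi i}\int_{(d/2)}\Gamma(z)w^{-z}\dd z\qquad(\Re w>0).
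\]
Take $w=\rho ve^{-i\psi}$ with $\rho>0$ and $|\psi|<\pi/2$, and integrate against $K(u)\dd u$. Then let $\psi\to\pm\pi/2$. Dominated convergence applies by \eqref{kdecay}, and we obtain
\[
e^{\pm i\rho}\,W(\rho/U)=\frac1{2\pi i}\int_{(d/2)}\Gamma(z)e^{\pm i\pi z/2}k(z)\rho^{-z}\dd z .
\]
With $\rho=\lambda_nx$ this shows that
\[
\frac1{2\pi i}\int_{(d/2)}G(z)n^{-z/d}k(z)x^{-z}\dd z=c_0W(\lambda_nx/U)\cos(\lambda_nx+\phi).
\]
Multiplying by $b_n$ and summing, which is justified by absolute convergence, we get $g(x)$.
\end{proof}

\section{An estimate for the local variance of the error term}

This is the only place where \eqref{hyp} is used.

\begin{lem}\label{variance}
We have $\cA(f^2)\ge(\cA f)^2$, and for $X\ge1$ and $U\ge2$
\[
\int_{X/2}^{4X}\bigl(\cA(f^2)-(\cA f)^2\bigr)\frac{\dd x}x\ll X^\kappa U^{-\kappa+\eps}.
\]
\end{lem}

\begin{proof}
The first assertion is Cauchy's inequality. Since $\int K=1$,
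\[
\cA(f^2)(x)-(\cA f(x))^2=\int\bigl(f(vx)-f(x)\bigr)^2K(u)\dd u-\bigl(\cA f(x)-f(x)\bigr)^2 .
\]
It is therefore enough to prove that, uniformly for $|v-1|\le1/U$,
\begin{equation}\label{incr}
\int_{X/2}^{4X}\bigl(f(vx)-f(x)\bigr)^2\frac{\dd x}x\ll X^\kappa U^{-\kappa+\eps}.
\end{equation}
We may replace $f$ by $f_0$ here, because this changes $f(vx)-f(x)$ by $O(1/U)$.

On the line $\xi=-\kappa/2$, the functional equation and Lemma \ref{stirling} give
\[
|F(z)|^2\ll(1+|t|)^{-1-\kappa}|\cL(\sigma^*+it/d)|^2 .
\]
The right side is even in $t$, so \eqref{hyp} yields
\begin{equation}\label{dyadic}
\int_{H\le1+|t|\le2H}|F(z)|^2\dd t\ll H^{-\kappa+\eps}\qquad(H\ge1).
\end{equation}
In particular $F$ is square integrable on this line.

The function that corresponds to $F$ in \eqref{planch} is $f_0$. Indeed, let $U\to\infty$ for a moment. Then $Fk\to F$ in $L^2$, so by Lemma \ref{mellin} the averages $\cA f_0$ converge in $L^2(x^{-\kappa-1}\dd x)$ to the function corresponding to $F$. They also converge to $f_0$ at every point of continuity of $f_0$.

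Consequently $f_0(vx)-f_0(x)$ corresponds to $(v^{-z}-1)F(z)$. We have $v^{-z}-1\ll\min(1,(1+|t|)/U)$. Hence \eqref{planch} and \eqref{dyadic} give
\[
\int_0^\infty\bigl(f_0(vx)-f_0(x)\bigr)^2x^{-\kappa}\frac{\dd x}x
\ll\sum_{H=1,2,4,\dots}H^{-\kappa+\eps}\min\Bigl(1,\frac{H^2}{U^2}\Bigr)\ll U^{-\kappa+\eps},
\]
and \eqref{incr} follows.
\end{proof}

\section{The proof of Theorem \ref{main}}

Let $X\ge1$ and choose
\[
V=X^{1/(d-2+\kappa)},\qquad U=2XV,\qquad \eta=\frac{\kappa}{d-2+\kappa}\in(0,1].
\]
Then $U$ and $V$ are bounded by a fixed power of $2X$, and
\begin{equation}\label{balance}
V^{-\kappa}=V^{d-2}X^{-1}=X^{-\eta}.
\end{equation}
Let $I$ be any subinterval of $[X/2,4X]$, and put
\[
\ell(I)=\int_I\frac{\dd x}x,\qquad C=\frac{c_0^2}2\sum_{n=1}^\infty b_n^2 .
\]

\subsection{Evaluation of $\int_Ig^2\dd x/x$}

We show that
\begin{equation}\label{gsq}
\int_Ig^2\frac{\dd x}x=C\ell(I)+O(X^{-\eta+\eps}).
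\end{equation}
Write $w_n(x)=W(\lambda_nx/U)$, and note that $\lambda_nx/U\asymp n^{1/d}/V$ on $I$. We have
\[
g(x)^2=\frac{c_0^2}2\sum_{m,n}b_mb_nw_m(x)w_n(x)\Bigl\{\cos\bigl((\lambda_m-\lambda_n)x\bigr)+\cos\bigl((\lambda_m+\lambda_n)x+2\phi\bigr)\Bigr\}.
\]

First take the terms with $m=n$ in the first cosine. Since
\[
w_n^2-1\ll\min(1,n^{1/d}/V)\le(n^{1/d}/V)^{1-\eps},
\]
they contribute $C\ell(I)+O(V^{-1+\eps})$, by \eqref{conv}.

In each of the other terms we integrate by parts once. As $W$ is a Schwartz function, we have on $I$
\[
|w_n(x)|+x|w_n'(x)|\ll(V/n^{1/d})^p,\qquad\text{where}\quad p=d/2-1+d\eps>0.
\]
The frequencies satisfy $\lambda_m+\lambda_n\gg(mn)^{1/(2d)}$ and, for $m\ne n$,
\[
\frac{(mn)^{1/(2d)}}{|\lambda_m-\lambda_n|}\ll\frac1{|\log(m/n)|}\le\frac{\max(m,n)}{|m-n|}\le1+\frac{\sqrt{mn}}{|m-n|}.
\]
Also $|b_n|n^{-p/d-1/(2d)}=|a(n)|n^{-1-\eps}$. So these terms contribute
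\[
\ll\frac{V^{2p}}X\Biggl\{\Bigl(\sum_n\frac{|a(n)|}{n^{1+\eps}}\Bigr)^2+\sum_{m\ne n}\frac{|a(m)a(n)|}{(mn)^{1/2+\eps}|m-n|}\Biggr\}.
\]
The first sum converges by \eqref{conv}. So does the second: by $|m-n|\le mn$ and the inequality of the arithmetic and geometric means, it is at most
\[
\sum_n\frac{a(n)^2}{n^{1+\eps}}\sum_{m\ne n}\frac1{|m-n|^{1+\eps/2}}<\infty .
\]
The total error is thus $O(V^{-1+\eps}+V^{d-2+\eps}X^{-1})$. Since $\kappa\le1$, \eqref{balance} gives \eqref{gsq}.

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{voronoi}, \eqref{balance} and $\eta\le1$,
\[
\int_Ir^2\frac{\dd x}x\ll X^{-d}U^{d-2}\log U\ll X^{-1-\eta+\eps}\le X^{-2\eta+\eps}.
\]
The integral in \eqref{gsq} is $O(1)$, so by Cauchy's inequality \eqref{gsq} remains true with $\cA f=g+r$ in place of $g$. Adding the variance, which is $O(X^{-\eta+\eps})$ by Lemma \ref{variance} and \eqref{balance}, we obtain
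\begin{equation}\label{Afsq}
\int_I\cA(f^2)\frac{\dd x}x=C\ell(I)+O(X^{-\eta+\eps}).
\end{equation}

We now remove the average. Let $X\le Y\le2X$, and put
\[
I_\pm=\Bigl[\frac X{1\pm1/U},\ \frac Y{1\mp1/U}\Bigr]\subset[X/2,4X],
\]
where $I_-$ may be empty. Then $vI_-\subset[X,Y]\subset vI_+$ whenever $|v-1|\le1/U$. The measure $\dd x/x$ is invariant under dilations, and $f^2$ and $K$ are non-negative. Hence
\[
\int_{I_-}\cA(f^2)\frac{\dd x}x\le\int_X^Yf^2\frac{\dd x}x\le\int_{I_+}\cA(f^2)\frac{\dd x}x .
\]
Since $\ell(I_\pm)=\log(Y/X)+O(1/U)$ and $1/U\le X^{-\eta}$, \eqref{Afsq} gives
\[
\int_X^Y(f(x)^2-C)\frac{\dd x}x\ll X^{-\eta+\eps}\qquad(1\le X\le Y\le2X).
\]
Insert the weight $x^{2d-1}$ by partial integration, and sum over $X=1,2,4,\dots$. This yields
\[
\int_1^TE^2(y)\dd y=d\int_1^{T^{1/d}}f(x)^2x^{2d-1}\frac{\dd x}x
=\frac{Cd}{2d-1}T^{2-1/d}+O\bigl(T^{2-(1+\eta)/d+\eps}\bigr).
\]
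Finally, $Cd/(2d-1)=C_d$ and
\[
\frac{1+\eta}d=\frac{d-2+2\kappa}{d(d-2+\kappa)}=\frac{3-4\sigma^*}{2d(1-\sigma^*)-1}.
\]
This proves Theorem \ref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}

For $d=2$ the error term in Theorem \ref{main} is $O(T^{1+\eps})$ for every admissible $\sigma^*<3/4$. So it suffices to check \eqref{hyp} for $\sigma^*=2/3$, which is done by a standard argument. Let $T\ge2$, $Y=T^{3/2}$ and $s=2/3+it$ with $T\le t\le2T$. In
\[
\sum_n\frac{a(n)}{n^s}e^{-n/Y}=\frac1{2\pi i}\int_{(1)}\cL(s+w)\Gamma(w)Y^w\dd w
\]
move the line to $\Re w=-2/3-\eps$. There $\cL(s+w)\ll(T+|w|)^{1+2\eps}$ by the functional equation. A pole at $w=1-s$ contributes $O(1)$, so the sum equals $\cL(s)+O(T^\eps)$. The mean value theorem of Montgomery and Vaughan \cite{MV} states that $\int_T^{2T}|\sum c_nn^{-it}|^2\dd t\ll\sum|c_n|^2(T+n)$. With I it gives
\[
\int_T^{2T}|\cL(2/3+it)|^2\dd t\ll T^{1+\eps}+\sum_n\frac{a(n)^2}{n^{4/3}}(T+n)e^{-2n/Y}\ll T^{1+\eps}.
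\]
Summing dyadically, we obtain \eqref{hyp}. \qed

\section{Some applications of our main results}

\subsection{Some functions of degree $2$}

{\bf Example 1.} Let $a(n)$ be the normalized Hecke eigenvalues of a holomorphic or Maass cusp form for $SL_2(\mathbb Z)$. Condition I is the Rankin--Selberg estimate, so Corollary \ref{cor} applies. No bound towards the Ramanujan conjecture is needed.

\subsection{Some functions of degree $3$}

{\bf Example 2.} For $\cL=\zeta^3$ we have $q=1/(2\pi)$, and $\int_0^T|\zeta(7/12+it)|^6\dd t\ll T^{1+\eps}$ by \cite[Theorem 8.4]{Iv}. Theorem \ref{main} with $\sigma^*=7/12$ gives Tong's formula
\[
\int_1^TE^2(y)\dd y=\frac{T^{5/3}}{10\pi^2}\sum_{n=1}^\infty\frac{d_3(n)^2}{n^{4/3}}+O(T^{14/9+\eps}).
\]
Any other function of degree $3$ for which \eqref{hyp} is known is treated in the same way. The values $\sigma^*=5/8$ and $\sigma^*=7/12$ give the exponents $8/5$ and $14/9$ of \cite[Corollary 2]{CTZ}.

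\begin{thebibliography}{99}

\bibitem{CTZ} X. Cao, Y. Tanigawa and W. Zhai, On the Tong-type identity and the mean square of the error term for an extended Selberg class, arXiv:1501.04269 (2015).

\bibitem{Cr} H. Cram\'er, \"Uber zwei S\"atze des Herrn G. H. Hardy, Math. Z. 15 (1922), 201--210.

\bibitem{FI} J. B. Friedlander and H. Iwaniec, Summation formulae for coefficients of $L$-functions, Canad. J. Math. 57 (2005), 494--505.

\bibitem{Iv} A. Ivi\'c, The Riemann Zeta-Function, Wiley, New York, 1985.

\bibitem{KP} J. Kaczorowski and A. Perelli, On the structure of the Selberg class, VII: $1<d<2$, Ann. of Math. 173 (2011), 1397--1441.

\bibitem{Le} S. Lester, On the variance of sums of divisor functions in short intervals, Proc. Amer. Math. Soc. 144 (2016), 5015--5027; arXiv:1502.01170.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974), 73--82.

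\bibitem{Ro} A. de Roton, On the mean square of the error term for an extended Selberg class, Acta Arith. 126 (2007), 27--55.

\bibitem{Se} A. Selberg, On the normal density of primes in small intervals, and the difference between consecutive primes, Arch. Math. Naturvid. 47 (1943), 87--105.

\bibitem{So} K. Soundararajan, Omega results for the divisor and circle problems, Int. Math. Res. Not. 2003, 1987--1998; arXiv:math/0302010.

\bibitem{Ti} E. C. Titchmarsh, The Theory of the Riemann Zeta-Function, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{To} K.-C. Tong, On divisor problems III, Acta Math. Sinica 6 (1956), 515--541.

\bibitem{Z} W. Zhai, A survey on moments of a class of error terms, Adv. Math. (China) 55 (2026), 481--504; arXiv:2607.17249.

\end{thebibliography}

\end{document}
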